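\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dv}{\operatorname{div}}

\title{Dimension-Independent Magnification Control\\ in Rank Relaxing Neural Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The magnification of a neural map is the exponent in the power law between weight vector density and data density. The known schemes for adjusting it in the neural gas require the intrinsic data dimension $d$, and their exponents rest on formal expansions. We introduce a rank relaxing term, through which each neuron interacts with the neurons ranked behind it. Its coefficients depend only on the ranks, the neighborhood range $\lambda$ and a control parameter $\alpha$. The resulting magnification equals $\alpha$, for every real $\alpha$ and in every dimension. For smooth positive densities with periodic boundary conditions we prove this, with error bounds, for the stochastic online algorithm with $N$ randomly initialized neurons and $\sqrt N\ll\lambda\ll N$. The same theorem proves the law $d/(d+2)$ of the usual neural gas. We also show that the continuum exponent of the winner relaxing neural gas is $d/(d+2-\kappa d)$, which corrects the published value.
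\end{abstract}

\section{Introduction}

The neural gas (NG) \cite{MBS} is a vector quantizer in which neurons cooperate according to their distance rank. After training, the density $\rho$ of its weight vectors is expected to follow a power law $\rho\propto P^\alpha$ in the data density $P$. Different tasks call for different exponents. The value $\alpha=1$ is the one associated with optimal information transfer, $\alpha=0$ covers the data space evenly, and $\alpha<0$ emphasizes rare classes, for instance in remote sensing \cite{BDH,MJV}.

Claussen and Villmann \cite{CV} proposed the winner relaxing neural gas (WRNG), which adjusts the exponent without an estimate of $P$. Its control parameter must still be chosen according to the intrinsic dimension of the data. Moreover, its exponent comes from a formal expansion of the equilibrium condition, which leaves open whether learning leads to such a state.

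In this paper we address both points. We give one learning rule that has the prescribed exponent $\alpha\in\R$ in all dimensions at once, and we prove that online learning with this rule produces the density $P^\alpha/\int P^\alpha$ (Theorem~\ref{thm}). The analysis of the stationary states also corrects the exponent of \cite{CV} (Proposition~\ref{prop}).

\section{The neural gas network}

Stimuli $v$ are drawn independently from a smooth density $P>0$ on the torus $\T=\R^d/\mathbb Z^d$. The network has weight vectors $W=(w_1,\dots,w_N)$. Periodic boundary conditions are imposed by continuing $P$ and the weight vectors periodically to $\R^d$. For a given $v$ we sort all images of all weight vectors by their distance from $v$, breaking ties in a fixed order. We call them $y_0,y_1,\dots$ and put $z_k=v-y_k$. Thus $y_0$ is the winner and $y_k$ has rank $k$. The NG shifts $y_k$ by
\begin{equation}\label{ng}
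\triangle y_k=\epsilon h_kz_k,\qquad h_k=e^{-k/\lambda},
\end{equation}
and each neuron receives the sum of the shifts of its images. A continuum expansion gives the magnification $\alpha_{\sf NG}=d/(d+2)$ \cite{MBS}. This is also the exponent of quantizers with minimal squared error \cite{Zador,GL}.

It is convenient to express ranks by counting functions. We put
\[
\beta=\frac\lambda N,\qquad \gamma=\frac2d,\qquad
\theta=\frac1{\lambda(1-e^{-1/\lambda})}\in\Big[1,1+\frac1\lambda\Big],
\]
and let $\ell$ be the radius of a ball of volume $\beta$. For a periodic measure $\nu$ and a function $f(v,r)$ on $\T\times(0,\infty)$ define
\[
A\nu(v,r)=\frac{\nu(B(v,\ell r))}{\beta},\qquad
A^*f(w)=\frac1\beta\int_0^\infty\!\!\int_{B(w,\ell r)}f(v,r)\,dv\,dr ,
\]
with closed balls $B$. Then $\int_\T A^*f\,d\nu=\iint f\,A\nu$, where $\iint$ always extends over $\T\times(0,\infty)$. With $\mu=N^{-1}\sum_i\delta_{w_i}$, the function $M=A\mu$ counts the weight vectors within distance $\ell r$ of $v$ in units of $\lambda$. In particular,
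\[
\hat\rho(v)=M(v,1)
\]
is the weight vector density measured on the scale of the neighborhood.

Summation by parts gives
\begin{equation}\label{e}
e(v):=\frac1{\lambda\ell^2}\sum_kh_k|z_k|^2=2\theta\int_0^\infty re^{-M(v,r)}\,dr .
\end{equation}
The potential of the NG is therefore, up to a constant factor,
\begin{equation}\label{E}
E(W)=\frac1{2\theta}\int_\T Pe\,dv=\iint rPe^{-M}.
\end{equation}

\section{Controlling the magnification in NG}

Three control schemes for the NG are compared in \cite{VC}. Localized learning, introduced for the self-organizing map in \cite{BDH}, multiplies the learning rate by an estimate of $P^m$ and gives the exponent $(m+1)d/(d+2)$. A batch version is studied in \cite{HHV}. Concave-convex learning replaces $z_k$ by $z_k|z_k|^{p-1}$ and gives $d/(d+1+p)$. Winner relaxing learning goes back to \cite{Kohonen,Claussen} for the self-organizing map. In the NG it adds the term
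\begin{equation}\label{wr}
\epsilon\Big((\xi+\kappa)z_0-\kappa\sum_jh_jz_j\Big)
\end{equation}
to the shift of the winner, and \cite{CV,VC} state the exponent
\begin{equation}\label{old}
\frac1{1-\kappa}\,\frac d{d+2}.
\end{equation}
Each of these formulas contains $d$. Conscience learning \cite{DeSieno} does not use $d$, but it aims at $\alpha=1$ only. The same exponent belongs to the limiting case of a logarithmic distortion error.

Rigorous results on the learning dynamics concern the deterministic gradient flow without neighborhood cooperation. Caglioti, Golse and Iacobelli obtained its continuum limit in one dimension \cite{CGI1}, and for uniform data near the hexagonal lattice in the plane \cite{CGI2}. The associated ultrafast diffusion equation is analyzed in \cite{IPS}. We know of no earlier proof of a magnification law for the online NG.

\subsection{The rank relaxing neural gas}

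Up to a multiple of $z_0$, the term (\ref{wr}) is a weighted sum of the differences $y_j-y_0$. We give a term of this kind to every neuron, restricted to the neurons ranked behind it:
\begin{equation}\label{rule}
\triangle y_k=\epsilon\Big(h_kz_k+\sum_{j>k}c_j\,(y_j-y_k)\Big),\qquad
c_j=u\Big(\frac j\lambda\Big)-u\Big(\frac{j+1}\lambda\Big).
\end{equation}
Here $u(x)$ is a polynomial times $e^{-x}$. The usual NG is the case $u=0$. We call the choice
\begin{equation}\label{u}
u(x)=(\alpha x-1)\,e^{-x},\qquad\alpha\in\R,
\end{equation}
the \emph{rank relaxing neural gas} (RRNG). All the sums in (\ref{rule}) are obtained in one backward pass through the rank list, so a learning step has the same order of cost as in the NG.

\subsection{Derivation of the magnification}

We first compute the average change under (\ref{rule}). For a fixed weight vector $w_i\in\R^d$, of rank $k=k_i(v)$, consider
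\[
g_i(v)=\ell^2\int_{|v-w_i|/\ell}^\infty r\,u(M(v,r))\,dr
=\frac12\sum_{j>k}c_j\big(|z_j|^2-|z_k|^2\big).
\]
The second form follows by summation by parts. The function $g_i$ is continuous across changes of the ranking, is locally Lipschitz, and decays exponentially together with its gradient. The relaxing term in (\ref{rule}) equals $-\nabla g_i$ almost everywhere. Its average over the stimuli is therefore $\int_{\R^d}g_i\nabla P\,dv$. The same integration by parts underlies score matching \cite{Hyv}. We obtain the exact formula
\begin{equation}\label{mean}
\langle\triangle w_i\rangle=\epsilon\beta\ell^2\big(\theta F_i+G(w_i)\big),
\end{equation}
where
\[
F_i=\frac1{\theta\beta\ell^2}\int_{\R^d}P\,h_{k_i(v)}\,(v-w_i)\,dv,\qquad
G=A^*\big(r\,u(M)\nabla P\big).
\]
For distinct weight vectors, $F_i=-N\,\partial E/\partial w_i$. Thus the relaxing term acts on average as a force along $\nabla P$, although it never evaluates $P$.

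We now turn to stationary states. To treat RRNG and WRNG together, we add (\ref{wr}) to (\ref{rule}). The continuum theory of \cite{MBS,CV} assumes that the weight vectors have a density, and that the neighborhood is small but contains many of them. We make this precise by considering a sequence of networks with $\langle\triangle w_i\rangle=0$ for all $i$, such that
\begin{equation}\label{cont}
\lambda\to\infty,\qquad\beta\to0,\qquad
\sup_v|M(v,r)-\rho(v)r^d|\to0\quad\text{for each }r>0,
\end{equation}
where $\rho$ is continuous and positive. Covering and packing large balls by balls of fixed radius shows that eventually
\begin{equation}\label{count}
cr^d-C\le M(v,r)\le C(1+r^d)\qquad\text{for all }v,r .
\end{equation}
This bound justifies dominated convergence in the following steps.

We multiply $\langle\triangle w_i\rangle=0$ by $\varphi(w_i)$, where $\varphi$ is a smooth periodic vector field, sum over $i$ and divide by $\epsilon\lambda\ell^2$. The result is $I_1+I_2+I_3=0$, with one contribution each from the NG term, the rank relaxing term and the winner relaxing term.

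For $I_1$ we note that $e$ is Lipschitz, with
\begin{equation}\label{grade}
\tfrac12\nabla e=\frac1{\lambda\ell^2}\sum_kh_kz_k=O(1/\ell).
\end{equation}
Expanding $\varphi(y_k)$ around $v$ gives
\[
I_1=\int_\T P\big(\tfrac12\varphi\cdot\nabla e-S:D\varphi\big)\,dv+O(\ell),\qquad
S=\frac1{\lambda\ell^2}\sum_kh_k\,z_k\otimes z_k .
\]
By (\ref{e}), $e$ tends to $e_\infty=\Gamma(1+\gamma)\rho^{-\gamma}$. For fixed $v$, the measure $\lambda^{-1}\sum_k\delta_{(y_k-v)/\ell}$ gives the ball $B(x,r)$ the mass $M(v+\ell x,r)\to\rho(v)r^d$. These measures therefore converge vaguely to a multiple of Lebesgue measure. The weights $h_k$ converge locally uniformly to the radial function $e^{-\rho(v)|x|^d}$. Hence $S$ tends to $e_\infty/d$ times the identity, and
\[
I_1\to-\int_\T e_\infty\Big(\frac12\dv(P\varphi)+\frac Pd\dv\varphi\Big)dv .
\]

For $I_2$ we use (\ref{mean}) and $A(\varphi\mu)=M\varphi+O(\ell rM)$. The substitution $x=\rho r^d$ gives
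\[
I_2=\int_\T\varphi\cdot G\,d\mu=\iint r\,u(M)\nabla P\cdot A(\varphi\mu)
\to\frac Ud\int_\T e_\infty\,\varphi\cdot\nabla P\,dv,
\]
with
\begin{equation}\label{U}
U=\frac1{\Gamma(1+\gamma)}\int_0^\infty x^\gamma u(x)\,dx .
\end{equation}

For $I_3$, equation (\ref{grade}) gives
\[
I_3=\int_\T P\,\varphi(y_0)\cdot\Big(\frac{\xi+\kappa}{\lambda\ell^2}\,z_0-\frac\kappa2\nabla e\Big)dv .
\]
By (\ref{cont}), $|z_0|/\ell\to0$ uniformly, so replacing $\varphi(y_0)$ by $\varphi(v)$ changes $I_3$ by $o(1)$. Since $z_0=\nabla|z_0|^2/2$, an integration by parts shows that the first term is $O(1/\lambda)$. Thus $I_3\to\frac\kappa2\int_\T e_\infty\dv(P\varphi)\,dv$.

As $\varphi$ is arbitrary, the three limits together give
\[
(1+\gamma-\kappa)\,P\,\nabla e_\infty+\gamma(1+U)\,e_\infty\nabla P=0
\]
in the sense of distributions. Solving this equation proves the following law.

\begin{proposition}\label{prop}
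Let $\kappa\ne1+2/d$. If stationary states of (\ref{rule}) with the additional term (\ref{wr}) satisfy (\ref{cont}), then $\rho$ is proportional to $P^{(1+U)/(1+\gamma-\kappa)}$. In particular,
\begin{equation}\label{laws}
\alpha_{\sf RRNG}=\alpha,\qquad\qquad\alpha_{\sf WRNG}=\frac d{d+2-\kappa d}.
\end{equation}
\end{proposition}

Indeed, the RRNG has $\kappa=0$ and $1+U=\alpha\,\Gamma(2+\gamma)/\Gamma(1+\gamma)=\alpha(1+\gamma)$, while the WRNG has $U=0$.

\subsection{Discussion of the result and comparison with winner relaxing NG}

The dimension cancels from $\alpha_{\sf RRNG}$, and (\ref{u}) is the only function of the admitted form for which this happens. To see this, write $e^{-x}+u(x)=\sum_kp_kx^ke^{-x}$. Then
\[
1+U=\sum_kp_k\,(1+\gamma)(2+\gamma)\cdots(k+\gamma).
\]
If this polynomial equals $\alpha(1+\gamma)$ at all points $\gamma=2/d$, then $p_1=\alpha$ and all other $p_k$ vanish.

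For the WRNG, (\ref{laws}) confirms the finding of \cite{CV} that $\xi$ has no influence. However, it differs from (\ref{old}) for every $\kappa\neq0$. In \cite{CV} the sum in (\ref{wr}) is evaluated with the expansion that applies when $v$ varies and the weight vector is fixed. In this sum $v$ is fixed and the weight vector varies. By (\ref{grade}) the sum is exactly a gradient, and it contributes $\kappa\nabla\rho/\rho$ instead of $\kappa\frac{d+2}d\nabla\rho/\rho$.

Unit magnification of the WRNG therefore requires $\kappa=2/d$. The value $\kappa=2/(d+2)$ proposed in \cite{CV} gives the exponents $3/7$, $2/3$ and $15/19$ for $d=1,2,3$. The simulations in \cite{CV} use $N=50$ and $\lambda=1.5$ and need a rescaled $\kappa$. They lie outside the regime (\ref{cont}), and we make no claim about them.

\section{Convergence results}

Proposition~\ref{prop} assumes that a density exists. We now drop this assumption for the rule (\ref{rule}), without the term (\ref{wr}), and follow the learning process itself. Let
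\[
\alpha_u=\frac{1+U}{1+\gamma},\qquad\rho_*=\frac{P^{\alpha_u}}{\int_\T P^{\alpha_u}} .
\]
The weight vector density will be compared with the solution of
\begin{equation}\label{pde}
\partial_t\rho=\frac{\Gamma(2+\gamma)}d\,\dv\Big(P\rho^{-\gamma}\,\nabla\log\frac\rho{\rho_*}\Big),\qquad\rho(0)=\rho_0 ,
\end{equation}
where $\rho_0$ is any smooth positive probability density. Initialization with data points corresponds to $\rho_0=P$.

As in \cite{CGI1,IPS}, we pass to $f=\rho/\rho_*$, which solves
\[
\rho_*\partial_tf=\frac{\Gamma(2+\gamma)}d\dv\big(P\rho_*^{-\gamma}f^{-1-\gamma}\nabla f\big).
\]
The maximum principle keeps $f$ between its initial extrema. The equation is thus uniformly parabolic and has a unique global smooth solution \cite{LSU}. Since $\int\rho_*f=1$, the Poincar\'e inequality gives $\frac d{dt}\int\rho_*(f-1)^2\le-c\int\rho_*(f-1)^2$. Hence
\begin{equation}\label{decay}
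\|\rho(t)-\rho_*\|_{L^2}\le C_0e^{-c_0t}.
\end{equation}

\begin{theorem}\label{thm}
For every $T>0$ there is a constant $C_T$, depending only on $T,d,P,\rho_0,u$, with the following property. Let $1\le\lambda\le N$. Draw the initial weight vectors independently from $\rho_0$, and apply (\ref{rule}) to independent stimuli with deterministic learning rates $0<\epsilon_n\le\lambda/N^2$. Put $t_n=\beta\ell^2\sum_{m<n}\epsilon_m$. Then, with probability at least $1-C_T(N/\lambda^2+\lambda/N)$, the density $\hat\rho_n$ after $n$ steps satisfies
\[
\|\hat\rho_n-\rho(t_n)\|_{L^2}\le C_T\big(\beta^{1/2}+\beta^{2/d}\big)
\]
for all $n$ with $t_n\le T$. Consequently,
\[
\|\hat\rho_n-\rho_*\|_{L^2}\le C_0e^{-c_0t_n}+C_T\big(\beta^{1/2}+\beta^{2/d}\big).
\]
The exponent of $\rho_*$ is $\alpha$ for the RRNG and $d/(d+2)$ for the usual NG.
\end{theorem}

For example, $\lambda=N^{2/3}$ and $\epsilon_n=N^{-4/3}$ are admissible in every dimension. The failure probability is then $O(N^{-1/3})$, and any fixed accuracy is reached after $O(N^{5/3+2/(3d)})$ steps when $N$ is large.

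The proof uses the fact that (\ref{E}) is convex in $\mu$, so that its deviation from a tangent measures the distance to a smooth density. This is the modulated energy method, developed for pair interactions in \cite{Duerinckx,Serfaty}. Here it has to handle ranks and a force that is not a gradient. Following Strang \cite{Strang}, we compare with an approximate solution of high order.

By enlarging $C_T$ we may assume that $\lambda$ is large and $\ell$ is small. The constants $c,C$ below are independent of $N$, $\lambda$ and the learning rates. We write $\Theta$ for any function $Ce^{-cr^d}$; it absorbs polynomial factors in $r$.

\subsection{The comparison density}

For a smooth positive density $\bar\rho$ put
\[
\bar M=A\bar\rho,\qquad a=rPe^{-\bar M},\qquad\Phi=A^*a,\qquad
\bar G=A^*\big(r\,u(\bar M)\nabla P\big),
\]
and let $V_\ell[\bar\rho]=\nabla\Phi+\bar G$. If $\operatorname{av}_x$ denotes the mean over the unit ball, then
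\[
A\bar\rho(v,r)=r^d\operatorname{av}_x\bar\rho(v+\ell rx),\qquad
A^*f(w)=\int_0^\infty r^d\operatorname{av}_xf(w+\ell rx,r)\,dr .
\]
All derivatives of the integrands defining $V_\ell$ are bounded by $\Theta$. Hence $V_\ell[\bar\rho]$ is jointly smooth in $\ell$, $w$ and any parameters on which $\bar\rho$ depends smoothly, also at $\ell=0$. It is even in $\ell$. The substitution $x=\bar\rho r^d$ gives
\[
V_0[\bar\rho]=\frac{\Gamma(1+\gamma)}d\Big(\nabla\big(P\bar\rho^{-1-\gamma}\big)+U\bar\rho^{-1-\gamma}\nabla P\Big).
\]
Therefore (\ref{pde}) is the equation $\partial_t\rho+\dv(\rho V_0[\rho])=0$.

We now choose $\bar\rho=\rho+\sum_{k=1}^d\ell^{2k}\rho_k$ on $[0,T]$ and expand the residual $\partial_t\bar\rho+\dv(\bar\rho V_\ell[\bar\rho])$ in powers of $\ell^2$. The coefficient of $\ell^{2k}$ has the form $\partial_t\rho_k-\mathcal L\rho_k-S_k$. Here $\mathcal L$ is the linearization of the right side of (\ref{pde}) at $\rho$, and $S_k$ is the divergence of a smooth field determined by $\rho,\rho_1,\dots,\rho_{k-1}$. We make these coefficients vanish by solving the linear parabolic equations one after another, with $\rho_k(0)=0$. Each $\rho_k$ is smooth and has mean zero.

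The remaining residual has mean zero and is $O(\ell^{2d+2})$ with all its derivatives. Inverting the Laplacian, we write it as $-\dv(\bar\rho\zeta)$. Thus $\bar\rho$ is a positive probability density for small $\ell$, and
\begin{equation}\label{comp}
\partial_t\bar\rho+\dv(\bar\rho\psi)=0,\qquad\psi=\nabla\Phi+\bar G+\zeta,\qquad|\zeta|\le C\beta .
\end{equation}
Moreover, $\bar\rho(0)=\rho_0$ and $\bar\rho=\rho+O(\ell^2)$. All derivatives of $\bar\rho$, $\psi$ and $\Phi$ are bounded uniformly in $\ell$, and $cr^d\le\bar M\le Cr^d$.

\subsection{The modulated energy}

Let $\nu=\mu-\bar\rho$, $\sigma=A\nu=M-\bar M$ and $H(\sigma)=e^{-\sigma}-1+\sigma\ge0$. We define
\begin{equation}\label{mod}
\E(W,t)=\iint aH(\sigma)=E(W)+\frac1N\sum_i\Phi(w_i)-\iint a(1+\bar M).
\end{equation}
Taylor's formula gives
\begin{equation}\label{taylor}
e^{-\bar M}H(\sigma)\le\tfrac12\sigma^2e^{-\min(M,\bar M)} .
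\end{equation}

The Fourier coefficients of $A\nu(\cdot,r)$ are $r^d\J(\ell r|k|)\hat\nu(k)$, where
\[
\J(s)=\Gamma(d/2+1)\,(\pi s)^{-d/2}J_{d/2}(2\pi s).
\]
Put $m=(d+1)/2$ and $[x]=(1+|x|^2)^{1/2}$. The asymptotics of the Bessel functions yield
\begin{equation}\label{bessel}
r^d\big(|\J(rs)|+|\J'(rs)|\big)\le C(1+r^d)[s]^{-m},\qquad
\int_1^2\J(rs)^2dr\ge c[s]^{-2m}.
\end{equation}
The first bound uses $m\le d$. The second is the averaging over radii familiar from discrepancy theory \cite{Beck}. It follows from the cosine asymptotics for large $s$ and from continuity for bounded $s$.

The norm $\|\nu\|_*^2=\sum_k[\ell k]^{-2m}|\hat\nu(k)|^2$ is finite for every finite signed measure, because $2m>d$. For all such measures, Parseval's identity and (\ref{bessel}) give
\begin{equation}\label{norm}
\|A\nu(\cdot,r)\|_{L^2}\le C(1+r^d)\|\nu\|_*,\qquad
\|\nu\|_*^2\le C\int_1^2\|A\nu(\cdot,r)\|_{L^2}^2\,dr .
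\end{equation}

Small modulated energy excludes both clusters and holes.

\begin{lemma}\label{l1}
If $\E\le\beta$, then (\ref{count}) holds, and $\iint\Theta\sigma^2\le C\|\nu\|_*^2\le C\E$.
\end{lemma}

\begin{proof}
Fix $v$ and let $v'$ range over $B(v,\ell)$, a set of volume $\beta$. For $2\le r\le3$ we have $M(v',r)\ge M(v,1)$. Since $H\ge\max(0,\sigma-1)$, it follows that $\E\ge c\beta(M(v,1)-C)$. Thus $M(v,1)\le C$ for all $v$, and a covering gives the upper bound in (\ref{count}).

Next suppose $M(v,3L)<1$, where $L$ is a large constant. For $L\le r\le2L$ we have $M(v',r)<1$, and so at $(v',r)$
\[
aH(\sigma)\ge rP\big(e^{-1}-(1+\bar M)e^{-\bar M}\big)\ge cr .
\]
This gives $\E\ge cL^2\beta>\beta$, a contradiction. Hence $M(v,3L)\ge1$ for all $v$, and a packing gives the lower bound.

Now $\sigma$ is bounded for $1\le r\le2$, so $aH(\sigma)\ge c\sigma^2$ there. The remaining claims follow from (\ref{norm}).
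\end{proof}

\subsection{Transport by a smooth field}

Fix $t$ and let $X_s$ be the flow of the field $\psi(t,\cdot)$. A subscript $s$ marks the quantities obtained when both $\mu$ and $\bar\rho$ are transported by $X_s$. Put $Y_i=F_i-\nabla\Phi(w_i)$. For almost every $v$ there are no ties between distinct points, and coinciding points move together. Differentiating (\ref{mod}) and using (\ref{comp}), we therefore get
\begin{equation}\label{T}
\frac d{ds}\E_s\Big|_{s=0}=\partial_t\E-\frac1N\sum_iY_i\cdot\psi(w_i).
\end{equation}

\begin{lemma}\label{l2}
If $\E\le\beta$, the expression (\ref{T}) is at most $C\E$.
\end{lemma}

\begin{proof}
We split $H(\sigma)=\frac12\sigma^2+\tilde H(\sigma)$ and treat the two parts separately.

\emph{The quadratic part.} Keep $a$ fixed and let $Q(\nu)=\iint a(A\nu)^2$. By (\ref{norm}), $Q(\nu)$ is comparable to $\|\nu\|_*^2$. If $\hat a(p,r)$ are the Fourier coefficients of $a$, then
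\[
Q(\nu)=\sum_{k,p}\overline{\hat\nu(k)}\,\hat\nu(k-p)K_p(\ell k),\qquad
K_p(x)=\int_0^\infty\hat a(p,r)\,r^{2d}\J(r|x|)\J(r|x'|)\,dr,
\]
where $x'=x-\ell p$. We claim that for every $L$
\begin{equation}\label{symbol}
|K_p(x)|+|x|\,|\nabla K_p(x)|\le C_L[p]^{-L}[x]^{-2m}.
\end{equation}
Smoothness gives $|\hat a|+|r\partial_r\hat a|\le C_L[p]^{-L}\Theta$, and we have $[x']^{-m}\le C[p]^m[x]^{-m}$. The bound on $K_p$ then follows from (\ref{bessel}). For the gradient, let $x,x'\neq0$ and abbreviate $\J_1=\J(r|x|)$, $\J_2=\J(r|x'|)$. Then
\[
\nabla_x(\J_1\J_2)=\frac x{|x|^2}\,r\partial_r(\J_1\J_2)
+\Big(\frac{x'}{|x'|^2}-\frac x{|x|^2}\Big)\J_1\,r|x'|\,\J'(r|x'|).
\]
In the first term we integrate by parts in $r$. In the second, the bracket has length $\ell|p|/(|x||x'|)$. In both cases (\ref{bessel}) gives (\ref{symbol}), which extends to all $x$ by continuity.

Suppose first that $\nu$ is smooth. Inserting $\partial_s\nu=-\dv(\psi\nu)$ and shifting the index $k$ in one of the two resulting sums, we find
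\[
\frac{dQ}{ds}=2\pi i\sum_{k,p,n}\overline{\hat\nu(k)}\,\hat\nu(k-p-n)\,
\hat\psi(n)\cdot\Big\{(k-n)K_p(\ell k-\ell n)-(k-p)K_p(\ell k)\Big\}.
\]
The braces contain $pK_p(\ell k)$ plus $\ell^{-1}$ times the increment of $xK_p(x)$ from $\ell k$ to $\ell k-\ell n$. By (\ref{symbol}) their length is at most
\[
C_L[p]^{1+m-L}[n]^{1+3m}\,[\ell k]^{-m}[\ell(k-p-n)]^{-m}.
\]
We apply the Cauchy--Schwarz inequality in $k$ and then sum over $p$ and $n$, using the rapid decay of $\hat\psi$. This gives $|dQ/ds|\le C\|\nu\|_*^2\le CQ$, and hence $Q(\nu_s)\le e^{Cs}Q(\nu)$ for $s\ge0$.

This inequality extends to measures. Indeed, under mollification of $\nu$ the Fourier coefficients of $\nu$ and $\nu_s$ converge boundedly, which implies convergence in $\|\cdot\|_*$. Finally, $|a_s-a|\le s\Theta$ for small $s$. The upper right derivative of $\iint a_s\sigma_s^2$ at $s=0$ is therefore at most $C\|\nu\|_*^2\le C\E$.

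\emph{The remainder.} In $\iint a_s\tilde H(\sigma_s)$ we substitute $X_sv$ for $v$. For fixed $v$ set
\[
\Psi_s(r,x)=\det DX_s(v)\;a_s(X_sv,r)\,\tilde H\big(x-\bar M_s(X_sv,r)\big).
\]
Let $r_k(s)$ be the distance from $X_sv$ to the transported weight vector of rank $k$, in units of $\ell$, and let $r_{-1}=0$. Since $\psi$ is Lipschitz, $|\dot r_k|\le Cr_k$. The integral over $r$ equals
\[
\sum_{k\ge0}\int_{r_{k-1}}^{r_k}\Psi_s(r,k/\lambda)\,dr .
\]
This series and its termwise derivative converge exponentially, uniformly in $v$. For almost every $v$ the derivative at $s=0$ is
\[
\int_0^\infty(\partial_s\Psi)(r,M)\,dr+\sum_k\dot r_kD_k,\qquad
D_k=\Psi\Big(r_k,\frac k\lambda\Big)-\Psi\Big(r_k,\frac{k+1}\lambda\Big).
\]
Because $\tilde H'=-H\le0$, all $D_k$ are nonnegative. Consequently
\[
\sum_k\dot r_kD_k\le C\sum_kr_kD_k=C\int_0^\infty\big(\partial_r(r\Psi)\big)(r,M)\,dr ,
\]
where the partial derivatives are taken at fixed $x$, and the equality is the fundamental theorem of calculus on each interval $(r_{k-1},r_k)$.

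Both integrands are bounded by a polynomial in $r$ times $e^{-\bar M}(|\tilde H|+|\tilde H'|)$, and $|\tilde H|+|\tilde H'|\le2H+\sigma^2/2$. By (\ref{taylor}) and (\ref{count}) they are at most $\Theta\sigma^2$. Integration over $v$ and Lemma~\ref{l1} give the bound $C\E$.
\end{proof}

\subsection{The learning process}

\emph{One learning step.} Assume $\E\le\beta$, and let $\tau=\epsilon\beta\ell^2$ be the time increment of the step. By (\ref{count}), $|z_k|^d\le C\ell^d(1+k/\lambda)$. Also $|c_j|\le C\lambda^{-1}e^{-j/(2\lambda)}$. Hence, for every stimulus,
\[
|\triangle y_k|\le C\epsilon\ell\,e^{-k/(4\lambda)}\le\epsilon\ell\,\Theta(|z_k|/\ell).
\]
Summing over all ranks gives $\sum_i|\triangle w_i|\le C\epsilon\ell\lambda$. Summing over the images of one neuron gives $|\triangle w_i|\le C\epsilon\ell$. Thus
\begin{equation}\label{var}
\sum_i|\triangle w_i|^2\le C\epsilon^2\ell^2\lambda .
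\end{equation}

The weights $h_k$ decrease, so the sorted order minimizes the sum in (\ref{e}). Keeping the old ranks after the step therefore gives an upper bound for $E$. Since $\int_{\R^d}Ph_{k_i(v)}\,dv\le C\beta$ by (\ref{count}), this bound is
\[
E(W+\triangle W)\le E(W)-\frac1N\sum_iF_i\cdot\triangle w_i+\frac C{N\ell^2}\sum_i|\triangle w_i|^2 .
\]
The other two terms in (\ref{mod}) have bounded second derivatives and are expanded by Taylor's formula. We average over the stimulus and use (\ref{mean}) and (\ref{var}). The value $\E'$ after the step then satisfies
\begin{equation}\label{step}
\langle\E'\rangle\le\E+\tau\Big(\partial_t\E-\frac1N\sum_iY_i\cdot\big(\theta F_i+G(w_i)\big)\Big)
+C\tau\Big(\tau+\frac\epsilon{\ell^2}\Big).
\end{equation}
Since $\epsilon\le\beta^2/\lambda$ and $\ell^2\ge c\beta^2$, the last term is at most $C\tau/\lambda$.

By (\ref{comp}) we can write $\theta F_i+G(w_i)=\psi(w_i)+\theta Y_i+Z(w_i)$, with
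\[
Z=(\theta-1)\nabla\Phi+(G-\bar G)-\zeta .
\]
The contribution of $\psi$ is controlled by Lemma~\ref{l2}. For the rest we use $\theta\ge1$, which gives $-Y_i\cdot(\theta Y_i+Z)\le|Z|^2/4$. By (\ref{count}), $|u(M)-u(\bar M)|\le\Theta|\sigma|$. The Cauchy--Schwarz inequality then gives $|G-\bar G|^2\le A^*(\Theta\sigma^2)$, and by Lemma~\ref{l1}
\[
\int_\T|G-\bar G|^2\,d\mu\le\iint\Theta\sigma^2M\le C\E .
\]
The other two parts of $Z$ are $O(1/\lambda)$ and $O(\beta)$. With $\delta=1/\lambda+\beta^2$, the inequality (\ref{step}) becomes
\begin{equation}\label{gronwall}
\langle\E'+\delta\rangle\le(1+C\tau)(\E+\delta)\qquad\text{whenever }\E\le\beta .
\end{equation}

\emph{The initial state.} In this paragraph the brackets denote the average over the initialization. We have $M=\lambda^{-1}\sum_i\chi_i$, where the independent variables $\chi_i$ count the images of $w_i$ in $B(v,\ell r)$, and $\langle M\rangle=\bar M$.

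If $\ell r\le\sqrt d$, then $\chi_i\le C$. From $e^{-x}\le1-x+x^2/2$ we get $\langle e^{-M}\rangle\le e^{-\bar M(1-C/\lambda)}$, and for large $\lambda$
\[
\langle e^{-\bar M}H(\sigma)\rangle=\langle e^{-M}\rangle-e^{-\bar M}\le\Theta/\lambda .
\]
If $\ell r>\sqrt d$, then each $\chi_i$ is comparable to $(\ell r)^d$. Hence $M\ge cr^d$ and $\langle\sigma^2\rangle\le Cr^d\bar M/\lambda$, and (\ref{taylor}) gives the same bound. Integration yields $\langle\E_0\rangle\le C/\lambda$.

\emph{Completion of the proof.} Let $\E_n$ be the modulated energy after $n$ steps. Consider the process
\[
(\E_n+\delta)\prod_{j<n}(1+C\epsilon_j\beta\ell^2)^{-1},
\]
stopped as soon as $\E_n>\beta$. By (\ref{gronwall}) it is a nonnegative supermartingale as long as $t_n\le T$. The maximal inequality gives
\[
\operatorname{Prob}\big(\E_n>\beta\text{ for some }n\text{ with }t_n\le T\big)
\le Ce^{CT}\frac\delta\beta=C_T\Big(\frac N{\lambda^2}+\frac\lambda N\Big).
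\]
Outside this event, Lemma~\ref{l1} and (\ref{norm}) give $\|\hat\rho_n-\bar M(\cdot,1)\|_{L^2}\le C\beta^{1/2}$. By the symmetry of the ball, $\bar M(\cdot,1)=\rho(t_n)+O(\ell^2)$. Together with (\ref{decay}) this proves Theorem~\ref{thm}. \qed

\subsection{Remarks on the range of validity}

The time $t_n$ contains $\ell$ and hence $d$, but it can be monitored without knowing $d$. The quantity $\ell^2e(v)=\lambda^{-1}\sum_kh_k|z_k|^2$ is available at each step. By (\ref{e}) and Lemma~\ref{l1}, it lies between $c\ell^2$ and $C\ell^2$ on the event of the theorem. These two constants depend only on $d$ and on upper and lower bounds for $P$ and $\bar\rho$. By the maximum principle they are independent of $T$ once $\ell$ is small. Accumulating $\beta\epsilon_n\ell^2e(v_n)$ therefore measures $t_n$ up to fixed factors, and the theorem applies to any stopping rule based on this sum.

The horizon $T$ is arbitrary, but it is fixed before $N$ grows. We do not prove convergence for $n\to\infty$ at fixed $N$; for stationary states we have only the conditional Proposition~\ref{prop}. Fixed $\lambda$, boundaries and curved data manifolds are not covered. Finally, $\alpha=1$ is a statement about densities and does not assert that individual neurons have equal winning probabilities.

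\section{Conclusions}

Extending the relaxing term from the winner to the whole rank list gives a neural gas whose magnification is the control parameter itself. Every real exponent is accessible, and the rule uses neither the data density nor its dimension. For $\sqrt N\ll\lambda\ll N$, the online algorithm provably follows a nonlinear diffusion equation that relaxes exponentially to the prescribed power law. The usual neural gas is included as a special case. For the winner relaxing neural gas, the continuum exponent has to be replaced by $d/(d+2-\kappa d)$.

\end{document}
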